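\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{q}[prop]{Question}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\dv}{{\rm dv}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Bergman kernels for polarized manifolds with scalar curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether scalar curvature can replace Ricci curvature in the partial $C^0$-estimate. By smoothing with the K\"ahler-Ricci flow, we show that it can when the isoperimetric constant is almost Euclidean. When that constant and the diameter are only bounded, the estimate is false in every dimension $n\ge3$. For $n\ge4$ it is false for metrics of constant scalar curvature, and also for metrics of positive scalar curvature on one fixed polarized manifold.
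\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be an ample line bundle on a compact complex manifold $M^n$, and let $h$ be a Hermitian metric on $L$ whose curvature is a K\"ahler form $\omega\in2\pi c_1(L)$. The Bergman kernel of $L^k$ is
$$\rho_k(x)=\sup\Big\{|s|^2_{h^k}(x):\ s\in H^0(M,L^k),\ \int_M|s|^2_{h^k}\dv=1\Big\}.$$
A class of such triples $(M,L,\omega)$ satisfies the \emph{partial $C^0$-estimate} if there are $k$ and $c>0$ such that $\rho_k\ge c$ for all its members.

This estimate goes back to Tian \cite{T1,T2}. For K\"ahler-Einstein Fano manifolds it is due to Donaldson-Sun \cite{DS} and Tian \cite{T3}. Jiang-Wang-Zhu \cite{JWZ} extended it to almost K\"ahler-Einstein metrics and almost K\"ahler-Ricci solitons; see also \cite{Ji,Sz,CW}. Liu-Sz\'ekelyhidi \cite{LS} proved it for all polarized manifolds with a lower bound on Ricci curvature and an upper bound on diameter.

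Constant scalar curvature K\"ahler (cscK) metrics come with no bound on Ricci curvature. The usual non-collapsing condition for them is a Sobolev inequality. We take it in the isoperimetric form
\begin{equation}\label{sob}
\Big(\int_M|f|^{\frac{2n}{2n-1}}\dv\Big)^{\frac{2n-1}{2n}}\le C_S\int_M(|\nabla f|+|f|)\dv,\quad\forall f\in C^1(M),
\end{equation}
which implies the $L^2$-Sobolev inequality. It gives the upper bound for $\rho_k$ by Moser iteration. Together with a lower bound on the scalar curvature $R$, it is also all that the parabolic iteration in \cite[Lemmas 2.1, 2.2]{JWZ} requires. This leads to the following question.

\begin{q}\label{question}
Does the partial $C^0$-estimate hold for polarized manifolds whose scalar curvature, diameter and Sobolev constant are uniformly bounded? Does it hold at least for cscK metrics? When the degree $L^n$ is bounded, does a lower bound on $R$ suffice?
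\end{q}

The question is part of the problem of comparing metric and algebraic limits of cscK manifolds; compare Donaldson \cite{Do}. The closest earlier work known to us is that of Zhang-Zhou \cite{ZZ}, who make this comparison for non-collapsed polarized cscK surfaces. We show that all three parts of Question \ref{question} have a negative answer.

\begin{theo}\label{main}
i) Let $n\ge3$. There are $n$-dimensional polarized manifolds $(M_j,L_j,\omega_j)$, $j\ge10$, with
$$|R(\omega_j)|+{\rm diam}(M_j,\omega_j)+C_S(\omega_j)\le C(n),$$
such that $L_j^k$ has a base point for every $1\le k\le j/10$. In particular $\min\rho_k=0$ for these $k$. The same holds for every line bundle numerically equivalent to $L_j$. The metrics $\omega_j$ are cscK if $n\ge4$, and extremal if $n=3$.

ii) Let $n\ge4$. There are one polarized manifold $(M^n,L)$, a point $x_0\in M$ and K\"ahler metrics $\omega^\epsilon\in2\pi c_1(L)$, $0<\epsilon\le\epsilon_0$, with
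$$R(\omega^\epsilon)\ge\tfrac14,\qquad{\rm diam}(M,\omega^\epsilon)+C_S(\omega^\epsilon)\le C,\qquad\|R(\omega^\epsilon)\|_{L^q}\le C_q\ \ (1\le q<n-2),$$
such that for every $k\ge1$,
$$\rho_k(\omega^\epsilon)(x_0)\le C_k\,\epsilon^2.$$
None of the constants depends on $\epsilon$.
\end{theo}

For $n\ge5$, the metrics in ii) thus have bounded Calabi energy. The situation changes when the isoperimetric constant is close to the Euclidean one.

\begin{theo}\label{positive}
There are $\delta,c>0$ and $k_0$, depending only on $n$, with the following property. Let $(M^n,L,\omega)$ be polarized with $R\ge-1$. Suppose that every smooth domain $\Omega$ contained in a ball of radius $1$ satisfies
\begin{equation}\label{iso}
{\rm vol}(\partial\Omega)^{2n}\ge(1-\delta)I_{2n}\,{\rm vol}(\Omega)^{2n-1},
\end{equation}
where $I_{2n}$ is the isoperimetric constant of $\mathbb R^{2n}$. Then $\rho_k\ge ck^n$ on $M$ for all $k\ge k_0$.
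\end{theo}

For Theorem \ref{positive} we use the idea of Jiang-Wang-Zhu \cite{JWZ}, which builds on Tian-Wang \cite{TW}. One smooths the metric by the K\"ahler-Ricci flow $\omega_t$, constructs peak sections at a positive time, and carries them back to time zero by a bound on potentials. For a general polarization the flow leaves the class of $L$. We therefore work with
\begin{equation}\label{tilde}
\tilde\omega_t=\omega_t+t\,\Ric(\omega_t)\in2\pi c_1(L).
\end{equation}
Its potential is bounded as soon as $|R|\le C/t$, and the method succeeds when $\tilde\omega_t$ is comparable to $\omega_t$. This gives Theorem \ref{positive}.

The same formula shows where this comparability can fail. For a closed real surface $\Sigma\subset M$,
\begin{equation}\label{periods}
\int_\Sigma\tilde\omega_t=2\pi L\cdot\Sigma,\qquad\int_\Sigma\omega_t=2\pi(L+tK_M)\cdot\Sigma.
\end{equation}
For Theorem \ref{main} we place in $M$ a surface on which $L$ is much smaller than $K_M$. We then let the normal directions open up like a cone, so that nothing collapses and the scalar curvature stays under control. In i), $\Sigma$ is a curve of large genus. In ii), it is a non-holomorphic torus along which $L$ is flat with holonomy of infinite order. The algebraic models for these two phenomena are the examples of Koll\'ar and Zariski \cite[Example 1.5.7, \S2.3.A]{La}. The metrics come from Calabi's ansatz \cite{Ca,HS}, and those in i) belong to the families of \cite{ACGT}.

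We do not settle the case $n=2$, nor the case in which the degree and $|R|$ are both bounded. See Section 8.

The paper is arranged as follows. Section 2 contains the estimates along the flow, and Section 3 the proof of Theorem \ref{positive}. Section 4 gives a Sobolev inequality for warped metrics, and Section 5 sets up the metrics on projective bundles. The two parts of Theorem \ref{main} are proved in Sections 6 and 7.

Throughout, $R={\rm tr}_\omega\Ric$ and $\Delta={\rm tr}_\omega\ddb$. We write $A\asymp B$ if $C^{-1}A\le B\le CA$ for a uniform constant $C$.

\section{Estimates from the K\"ahler-Ricci flow}

In this section $(M,\omega)$ is as in Theorem \ref{positive}, and $\omega_t$ solves
$$\partial_t\omega_t=-\Ric(\omega_t),\qquad\omega_0=\omega.$$
We use Perelman's pseudolocality theorem \cite[Theorem 10.1, Corollary 10.2]{Pe}; see also \cite[\S\S30--35]{KL}.

\begin{lem}\label{pseudo}
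For every $\eta>0$ there are $\delta,t_0,c>0$, depending only on $n$ and $\eta$, such that the following holds. If $M$ is compact, $R(\omega)\ge-1$ and \eqref{iso} holds, then the flow exists on $[0,t_0]$. Moreover, for $0<t\le t_0$ and $x\in M$,
$$|{\rm Rm}(\omega_t)|\le\eta/t,\qquad{\rm vol}_{\omega_t}B_{\omega_t}(x,\sqrt t)\ge ct^n.$$
\end{lem}

Fix $\eta=\eta(n)$ so small that this curvature bound implies
\begin{equation}\label{curv}
|R(\omega_t)|\le\frac1t,\qquad-\frac{\omega_t}{2t}\le\Ric(\omega_t)\le\frac{\omega_t}{2t}.
\end{equation}
This determines $\delta$ and $t_0$.

\begin{prop}\label{potential}
For $0<t\le t_0$ there is a smooth function $\psi_t$ with
$$\tilde\omega_t=\omega+\ddb\psi_t,\qquad|\psi_t|\le t,\qquad\tfrac12\omega_t\le\tilde\omega_t\le\tfrac32\omega_t.$$
\end{prop}

\begin{proof}
Put $\psi_t=\int_0^t\log(\omega_s^n/\omega_t^n)\,ds$. Then
$$\ddb\psi_t=\int_0^t\big(\Ric(\omega_t)-\Ric(\omega_s)\big)ds=t\,\Ric(\omega_t)+\omega_t-\omega.$$
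Since $\partial_s\log\omega_s^n=-R(\omega_s)$, \eqref{curv} gives $|\log(\omega_s^n/\omega_t^n)|\le\log(t/s)$. Hence $|\psi_t|\le\int_0^t\log(t/s)\,ds=t$. The last assertion follows from \eqref{tilde} and \eqref{curv}.
\end{proof}

\section{Construction of peak sections}

In this section we prove Theorem \ref{positive}. All constants depend only on $n$.

Let $\alpha=\omega_t/t$. By Lemma \ref{pseudo} and Shi's estimates, the curvature of $\alpha$ and its derivatives are bounded. By \cite{CGT}, its injectivity radius is bounded below. Hence every $x\in M$ is the center of a holomorphic chart $z$ onto the ball $\mathbb B_4\subset\mathbb C^n$ of radius $4$, in which $\alpha\asymp\ddb|z|^2$ \cite[Proposition 1.2]{TY}. Fix a cut-off function $\chi$ supported in $\mathbb B_2$ and equal to $1$ on $\mathbb B_1$. The function $\varphi=n\chi\log|z|^2$, extended by zero, satisfies $\ddb\varphi\ge-C_1\alpha$.

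Put $A=2C_1+3$. For an integer $k\ge k_0:=\lceil A/t_0\rceil$, we take
$$t=A/k,\qquad\tilde h=he^{-\psi_t}.$$
By Proposition \ref{potential}, the curvature $k\tilde\omega_t$ of $\tilde h^k$ satisfies
\begin{equation}\label{scale}
\tfrac A2\alpha\le k\tilde\omega_t\le\tfrac{3A}2\alpha,\qquad|k\psi_t|\le A.
\end{equation}
A bounded closed real $(1,1)$-form on $\mathbb B_4$ has a bounded potential on $\mathbb B_3$. This follows from the Poincar\'e lemma, the $L^2$-estimate for $\bar\partial$ and the interior estimate for the Laplacian. So in each chart $L^k$ has a holomorphic frame $e$ over $\mathbb B_3$ with
\begin{equation}\label{frame}
|e|^2_{\tilde h^k}=e^{-\Phi},\qquad|\Phi|\le C.
\end{equation}

\begin{lem}\label{peak}
For every $x\in M$ there is $s\in H^0(M,L^k)$ with $|s|_{\tilde h^k}(x)\ge c$ and $\int_M|s|^2_{\tilde h^k}\alpha^n\le C$.
\end{lem}

\begin{proof}
Use the chart centered at $x$. By \eqref{curv} and \eqref{scale},
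$$k\tilde\omega_t+\ddb\varphi+\Ric(\alpha)\ge(\tfrac A2-C_1-\tfrac12)\alpha=\alpha.$$
H\"ormander's estimate with the singular weight $\varphi$ \cite{De} gives $\sigma$ with $\bar\partial\sigma=\bar\partial(\chi e)$ and
$$\int_M|\sigma|^2_{\tilde h^k}e^{-\varphi}\alpha^n\le\int_M|\bar\partial(\chi e)|^2_{\tilde h^k,\alpha}e^{-\varphi}\alpha^n\le C.$$
Near $x$ the section $\sigma$ is holomorphic and $e^{-\varphi}=|z|^{-2n}$. Therefore $\sigma(x)=0$. Since $\varphi\le C$, the section $s=\chi e-\sigma$ has the required properties.
\end{proof}

The next lemma plays the role of \cite[Lemma 6.2]{JWZ}.

\begin{lem}\label{comparison}
Every $s\in H^0(M,L^k)$ satisfies $\int_M|s|^2_{h^k}(k\omega)^n\le C\int_M|s|^2_{\tilde h^k}\alpha^n$.
\end{lem}

\begin{proof}
In each chart, $k\omega=\ddb(\Phi-k\psi_t)$ has a bounded potential on $\mathbb B_3$. The Chern-Levine-Nirenberg inequality gives $\int_{\mathbb B_1}(k\omega)^n\le C$. By \eqref{scale}, \eqref{frame} and the mean value inequality for the holomorphic function $s/e$,
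$$\int_{\mathbb B_1}|s|^2_{h^k}(k\omega)^n\le C\sup_{\mathbb B_1}|s|^2_{\tilde h^k}\le C\int_{\mathbb B_2}|s|^2_{\tilde h^k}\alpha^n.$$
By volume comparison for $\alpha$, we can choose charts whose balls $\mathbb B_1$ cover $M$ and whose balls $\mathbb B_2$ have bounded overlap. Summing over them proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $s$ be as in Lemma \ref{peak}. Then $|s|_{h^k}(x)\ge c$ by \eqref{scale}, and $\int_M|s|_{h^k}^2\dv\le Ck^{-n}$ by Lemma \ref{comparison}. Hence $\rho_k(x)\ge ck^n$.
\end{proof}

\section{Sobolev constants of warped metrics}

In our examples a real surface shrinks along a submanifold of the fiber. We show here that this does not affect the Sobolev constant.

Fix a closed Riemannian manifold $(F,g_F)$ of dimension $2n-2$ and a nonempty closed submanifold $Z\subset F$ of positive codimension. Let $\mathbb D\subset\mathbb C$ be the unit disc. For $0<\epsilon\le1$, put
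$$d_Z={\rm dist}(\cdot,Z),\qquad r=(\epsilon^2+d_Z^2)^{1/2}.$$

\begin{prop}\label{sobolev}
Let $(M,g)$ be a closed manifold covered by open sets $U_i$, with each point in at most $\Lambda$ of them. Suppose that there are diffeomorphisms $U_i\cong\mathbb D\times F$ under which
\begin{equation}\label{model}
\Lambda^{-1}g\le r^2|dz|^2+g_F\le\Lambda g.
\end{equation}
Then \eqref{sob} holds with $C_S$ depending only on $(F,g_F)$, $Z$ and $\Lambda$.
\end{prop}

\begin{proof}
It is enough to prove \eqref{sob} on $\mathbb D\times F$ for the metric $r^2|dz|^2+g_F$, whose volume form is $r^2\dv_{\mathbb D}\dv_F$. Put $\nu=\frac{2n}{2n-1}$.

The function $r$ is $1$-Lipschitz and bounded above. For a small $c>0$ depending on $F$, we thus have $r\asymp r(x)$ on $B_x=B_F(x,cr(x))$. After scaling the metric by $r(x)^{-2}$, the set $\mathbb D\times B_x$ is uniformly bi-Lipschitz to the product of $\mathbb D$ and a Euclidean unit ball. The Euclidean Sobolev inequality gives
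$$\|f\|_{L^\nu(\mathbb D\times B_x)}\le C\int_{\mathbb D\times B_x}\big(|\nabla f|+r^{-1}|f|\big)\dv.$$
By Vitali's lemma, $F$ is covered by balls $B_x$ with bounded overlap. Hence
\begin{equation}\label{whitney}
\|f\|_{L^\nu(\mathbb D\times F)}\le C\int_{\mathbb D\times F}\big(|\nabla f|+r^{-1}|f|\big)\dv.
\end{equation}

To remove the factor $r^{-1}$, let $X=\frac12\chi\nabla d_Z^2$. Here $\chi\ge0$ is a fixed cut-off function, equal to $1$ near $Z$ and supported in a tubular neighborhood of $Z$. Along $Z$, ${\rm div}X$ equals the codimension of $Z$. So on $F$,
$${\rm div}X\ge1-Cd_Z,\qquad|X|\le Cd_Z,\qquad\langle X,\nabla r\rangle\ge0.$$
It follows that ${\rm div}(rX)\ge r-Cr^2$. Multiplying by $|f|$ and integrating by parts, we obtain the Hardy inequality
$$\int_Fr|f|\,\dv_F\le C\int_Fr^2\big(|\nabla_Ff|+|f|\big)\dv_F.$$
After integration over $\mathbb D$, the left side is the last term of \eqref{whitney}. This proves the proposition.
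\end{proof}

To verify \eqref{model} we use an elementary fact. If $G\ge0$ is a quadratic form and $\lambda,\mu$ are $1$-forms, then
\begin{equation}\label{shear}
|\mu|^2\le CG\quad\Longrightarrow\quad|\lambda+\mu|^2+G\asymp|\lambda|^2+G.
\end{equation}

\section{K\"ahler metrics on projective bundles}

We recall Calabi's ansatz in the momentum form of \cite{HS}, without assuming that the curvature of the bundle has constant eigenvalues.

Let $(S^d,\omega_S)$ be a compact K\"ahler manifold, and let $N$ be a Hermitian line bundle on $S$ with curvature $-\theta$. Assume that
$$\omega_{S,\tau}=\omega_S+\tau\theta>0\qquad\text{for }0\le\tau\le1.$$
For $m\ge2$, let $M=\PP(\OO\oplus N^{\oplus m})$ be the projective completion of $N^{\oplus m}$, and let $D_\infty$ be its divisor at infinity. We identify $S$ with the zero section. For $\zeta\in N^{\oplus m}\setminus S$, put $u=\log|\zeta|^2$. Then $\ddb u=\theta+\omega_{FS}$, where $\omega_{FS}$ is the Fubini-Study form of $\PP^{m-1}$, with $\Ric(\omega_{FS})=m\omega_{FS}$.

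A \emph{profile} is a smooth function $\Theta$ on $[0,1]$, positive on $(0,1)$, with
$$\Theta(0)=\Theta(1)=0,\qquad\Theta'(0)=1,\qquad\Theta'(1)=-1.$$
The standard profile is $\Theta_0=\tau(1-\tau)$. Given a profile, define $\tau(u)\in(0,1)$ and $f(u)$ by $d\tau/du=\Theta(\tau)$ and $f'=\tau$. Set
$$\omega=\omega_S+\ddb f(u)=\omega_{S,\tau}+\tau\omega_{FS}+\Theta\sqrt{-1}\partial u\wedge\bar\partial u.$$
The corresponding Riemannian metric is
\begin{equation}\label{metric}
g=g_{S,\tau}+\tau g_{FS}+\frac{d\tau^2}{2\Theta}+2\Theta\vartheta^2,
\end{equation}
where $\vartheta$ is the connection form of the circle bundle $\{|\zeta|=1\}\to S\times\PP^{m-1}$.

\begin{lem}\label{ansatz}
i) The form $\omega$ extends to a K\"ahler form on $M$ in the class $[\omega_S]+2\pi c_1(\OO(D_\infty))$, and $\omega|_S=\omega_S$.

ii) If $\Theta\asymp\Theta_0$, then $g$ is uniformly equivalent to the metric with profile $\Theta_0$, by a fiberwise diffeomorphism which matches the two functions $\tau$.

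iii) With $p=\tau^{m-1}\omega_{S,\tau}^d/\omega_S^d$, the scalar curvature is
\begin{equation}\label{scalar}
R(\omega)=R(\omega_{S,\tau})+\frac{m(m-1)}{\tau}-\frac1p\,\partial_\tau^2(p\Theta).
\end{equation}
\end{lem}

\begin{proof}
For $\Theta_0$ we may take $f=\log(1+|\zeta|^2)$, and i) is clear. In general $1/\Theta-1/\Theta_0$ is smooth on $[0,1]$. Thus $u=\log\frac\tau{1-\tau}+\sigma(\tau)$ with $\sigma$ smooth on $[0,1]$. It follows that $\tau$ and $f-\log(1+|\zeta|^2)$ are smooth on $M$, and that $\zeta\mapsto e^{-\sigma(\tau)/2}\zeta$ is a diffeomorphism of $M$. Comparing the expressions \eqref{metric} for $\Theta$ and $\Theta_0$ under this map gives i) and ii).

For iii), the volume form gives
$$\Ric(\omega)=\Ric(\omega_S)+m\omega_{FS}-\ddb\log(p\Theta).$$
For a function $G$ on $S\times(0,1)$, \eqref{metric} gives
$$\Delta G=\Delta_{\omega_{S,\tau}}G+p^{-1}\partial_\tau(p\Theta\,\partial_\tau G).$$
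Take the trace of the first identity and apply the second to $G=\log(p\Theta)$. Since ${\rm tr}_{\omega_{S,\tau}}\Ric(\omega_S)-\Delta_{\omega_{S,\tau}}\log p=R(\omega_{S,\tau})$, we obtain \eqref{scalar}.
\end{proof}

\section{Proof of Theorem \ref{main}--I}

In this section we prove part i). We take $m=2$, $j\ge10$ and $a=1/j$. Constants do not depend on $j$. We begin with the choice of a curve.

\begin{lem}\label{curve}
For every $\mathsf g\ge2$ there is a compact Riemann surface $\Sigma$ of genus $\mathsf g$ with the following properties.

i) Its hyperbolic metric has injectivity radius at least $c$ and diameter at most $C\mathsf g^{1/4}$, where $c$ and $C$ are absolute constants.

ii) Every line bundle on $\Sigma$ of positive degree at most $\mathsf g/2$ has a base point.
\end{lem}

\begin{proof}
Fix a hyperbolic surface of genus $2$, and let $b=\lceil(\mathsf g-1)^{1/4}\rceil$. Send the four standard generators of its fundamental group to $1,b,b^2,b^3\in\mathbb Z/(\mathsf g-1)$. The associated cover has genus $\mathsf g$. Expansion in base $b$ shows that each residue is a word of length at most $4b$ in these elements. So the cover satisfies i).

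By the Brill-Noether theorem \cite{GH}, a general curve of genus $\mathsf g$ has no line bundle of degree at most $\mathsf g/2$ with two independent sections. A line bundle of positive degree with $h^0\le1$ has a base point, so a general curve satisfies ii). General curves are dense in Teichm\"uller space, and the hyperbolic metric varies continuously. A small perturbation of the cover therefore satisfies both conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, i)]
\emph{Step 1. The metrics for $n=4$.} Put
$$s_1=-\frac{8+200a+260a^2}{19},\qquad e=19j^2,\qquad\mathsf g=4j^2+100j+131.$$
Then $s_1e=2-2\mathsf g$. Let $\Sigma$ be the curve of Lemma \ref{curve}, and let $\omega_1$ be its metric with $\Ric(\omega_1)=s_1\omega_1$. Its area is $2\pi e$. Fix also a curve $\Sigma'$ of genus $10$ with a metric $\omega_2$ of area $2\pi$ and $\Ric(\omega_2)=-18\omega_2$. Choose Hermitian line bundles $N_1\to\Sigma$ and $N_2\to\Sigma'$ with curvatures $-\omega_1$ and $\omega_2$.

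In Section 5, take
$$S=\Sigma\times\Sigma',\qquad N=N_1\boxtimes N_2,\qquad\omega_S=a\omega_1+2\omega_2.$$
Then $\omega_{S,\tau}=(a+\tau)\omega_1+(2-\tau)\omega_2$. A constant factor in $p$ does not affect \eqref{scalar}, so we may use $p=\tau(a+\tau)(2-\tau)$. Define
$$Q=2a+q_0\tau+q_1\tau^2,\qquad q_0=\frac{10-32a}{19},\qquad q_1=\frac{9+13a}{19},$$
$$\Theta=\frac{\tau(1-\tau)Q}{(a+\tau)(2-\tau)}.$$
We have $Q(0)=2a$, $Q(1)=1+a$ and $Q\asymp a+\tau$. So $\Theta$ is a profile, and $\Theta\asymp\Theta_0$.

Since $p\Theta=\tau^2(1-\tau)Q$,
\begin{align*}
(p\Theta)''&=4a+6(q_0-2a)\tau+12(q_1-q_0)\tau^2-20q_1\tau^3\\
&=2(a+\tau)(2-\tau)+s_1\tau(2-\tau)-18\tau(a+\tau)+20q_1p.
\end{align*}
The second equality holds because the two cubics have the same leading coefficient and agree at $\tau=0,2,-a$. Now $R(\omega_{S,\tau})=\frac{s_1}{a+\tau}-\frac{18}{2-\tau}$. Hence \eqref{scalar} gives
$$R(\omega)=-20q_1=-\frac{20(9+13a)}{19}.$$
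Thus $\omega$ is cscK, with bounded scalar curvature.

\emph{Step 2. The metrics for $n=3$.} Now put
$$s_1=-(\tfrac12+12a+15a^2),\qquad e=4j^2,\qquad\mathsf g=j^2+24j+31.$$
Again $s_1e=2-2\mathsf g$. Choose $\Sigma$, $\omega_1$ and $N_1$ as before, and take $S=\Sigma$, $N=N_1$, $\omega_S=a\omega_1$. We may use $p=\tau(a+\tau)$. The function
$$\Theta=\frac{\tau(1-\tau)(a+\frac14\tau+\frac34\tau^2)}{a+\tau}$$
is a profile with $\Theta\asymp\Theta_0$, and
$$(p\Theta)''=2a+(\tfrac32-6a)\tau+6\tau^2-15\tau^3.$$
By \eqref{scalar}, $R(\omega)=15\tau-15a-6$. This function is bounded. Its gradient is real holomorphic, since $\tau$ is the moment map of the circle action. So $\omega$ is extremal.

\emph{Step 3. Sobolev constant and diameter.} In both cases $|s_1|\asymp1$. Hence the metric $g_1$ of $\omega_1$ has bounded curvature and injectivity radius bounded below. Cover $\Sigma$ by geodesic discs $U$ of a fixed small radius, with bounded overlap. On each $U$, the radially parallel unit frame of $N_1$ has a connection form $A$ with $|A|_{g_1}\le C$.

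This frame identifies the part of $M$ over $U$ with $U\times F$. Here $F=\PP^2$ if $n=3$, and $F=\PP(\OO\oplus N_2^{\oplus2})\to\Sigma'$ if $n=4$. Give $F$ the fixed metric $g_F$ with the standard profile, and let $Z\subset F$ be the zero section. We have $\vartheta=\vartheta_F+A$ and $\Theta_0A^2\le C(a+\tau)g_1$. By Lemma \ref{ansatz} and \eqref{shear},
$$g\asymp(a+\tau)g_1+g_F.$$
Since $\tau\asymp d_Z^2$, Proposition \ref{sobolev} applies with $\epsilon=\sqrt a$. So $C_S\le C$.

Let $\Sigma_0$ be a copy of $\Sigma$ in the zero section $S$. Every point of $M$ can be joined to $\Sigma_0$ by a path of bounded length in its fiber $F$. On $\Sigma_0$ the metric is $ag_1$. Its diameter is at most $C\sqrt a\,\mathsf g^{1/4}\le C$. Thus ${\rm diam}(M,\omega)\le C$.

\emph{Step 4. Base points.} The number $ae$ equals $19j$ or $4j$, so it is an integer. By Lemma \ref{ansatz}, $[\omega]=2\pi c_1(L)$ for some line bundle $L$. Any line bundle numerically equivalent to $L$ has degree $ae$ on $\Sigma_0$. If $1\le k\le j/10$, then $0<kae\le\mathsf g/2$ in both cases. By Lemma \ref{curve}, the $k$-th power of such a bundle has a base point on $\Sigma_0$.

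For $n>4$, take the product of the four-dimensional example with $(\PP^1,\OO(1),\omega_{FS})^{n-4}$. It is cscK. Steps 3 and 4 apply after multiplying $F$ and $Z$ by $(\PP^1)^{n-4}$.
\end{proof}

\section{Proof of Theorem \ref{main}--II}

In this section we prove part ii). We first construct a ruled surface with a family of metrics in a fixed class, in which a non-holomorphic torus shrinks to a point.

Let $E$ be an elliptic curve with a flat metric $\omega_E$ of area $2\pi$. Let $N_0$ be a Hermitian line bundle on $E$ with curvature $-\omega_E$, and write $\nabla=\nabla'+\bar\partial$ for its Chern connection. Since $\deg N_0=-1$, there is a nonzero harmonic $N_0$-valued $(0,1)$-form $\beta$. Thus $\nabla'\beta=0$. In a unit frame, write $\sqrt{-1}\,\bar\beta\wedge\beta=b\,\omega_E$, so that $b\ge0$. We scale $\beta$ so that $b$ has mean $1$. Then there is a function $\phi$ on $E$ with
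$$\ddb\phi=(1-b)\omega_E.$$

Let $\mathcal V$ be the smooth bundle $N_0\oplus\OO$ with the holomorphic structure
$$\bar\partial(\xi_0,\xi_1)=(\bar\partial\xi_0+\xi_1\beta,\ \bar\partial\xi_1).$$
Let $S=\PP(\mathcal V)$ be its bundle of lines. Let $D=\{\xi_1=0\}$, and let $s_D$ be the defining section of $\OO(D)$. On $S\setminus D$, the ratio $w=\xi_0/\xi_1$ is a smooth section of the pull-back of $N_0$, and
\begin{equation}\label{dbarw}
\bar\partial w=-\beta.
\end{equation}
For $\epsilon>0$, put
$$W=\epsilon w,\qquad v=|W|^2,\qquad y=\frac v{1+v}\in[0,1].$$
The formula $|s_D|^2=(1+v)^{-1}$ defines a smooth Hermitian metric on $\OO(D)$, with curvature $\eta=\ddb\log(1+v)$. Define
$$\alpha_\epsilon=\eta+\epsilon^2\ddb\phi\in2\pi c_1(\OO(D)).$$
We assume from now on that $\epsilon^2\le\frac12$ and $4\epsilon^2\sup b\le1$. Constants do not depend on $\epsilon$.

\begin{lem}\label{base}
Let $0\le\tau\le1$, and put
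$$H=\epsilon^2+y(1-2\epsilon^2b),\qquad T=H+\tau,\qquad\lambda=\frac{\nabla W+\epsilon\beta+\epsilon W^2\bar\beta}{1+v}.$$
Then, in a unit frame of $N_0$,
\begin{equation}\label{basemetric}
\alpha_\epsilon+\tau\omega_E=\sqrt{-1}\,\lambda\wedge\bar\lambda+T\omega_E.
\end{equation}
This is a K\"ahler form on $S$, and $|R(\alpha_\epsilon+\tau\omega_E)|\le C_0/T$.
\end{lem}

\begin{proof}
By \eqref{dbarw}, $\nabla'W=\nabla W+\epsilon\beta$. Using $\nabla'\beta=0$ and the curvature of $N_0$, we find
\begin{align*}
\partial v&=\bar W\nabla'W-\epsilon W\bar\beta=(1+v)(\bar W\lambda-\epsilon W\bar\beta),\\
\ddb v&=\sqrt{-1}\,\nabla'W\wedge\overline{\nabla'W}+(\epsilon^2b+v)\omega_E.
\end{align*}
Substitute these in $\eta=\frac{\ddb v}{1+v}-\frac{\sqrt{-1}\partial v\wedge\bar\partial v}{(1+v)^2}$ and complete the square. The result is
\begin{equation}\label{eta}
\eta=\sqrt{-1}\,\lambda\wedge\bar\lambda+\big(y+\epsilon^2b(1-2y)\big)\omega_E.
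\end{equation}
Adding $(\epsilon^2(1-b)+\tau)\omega_E$ gives \eqref{basemetric}. In the coordinate $1/W$ one sees that $\sqrt{-1}\lambda\wedge\bar\lambda$ extends smoothly over $D$. It restricts to the Fubini-Study form on each fiber. Also
\begin{equation}\label{T}
\epsilon^2+\tfrac y2+\tau\le T\le\epsilon^2+y+\tau.
\end{equation}
So \eqref{basemetric} is a K\"ahler form.

Let $e_0$ be a local holomorphic frame of $N_0$. By \eqref{dbarw}, the coefficient of $w$ in this frame differs from a holomorphic fiber coordinate $w'$ by a function on $E$. The volume form of \eqref{basemetric} is therefore a constant multiple of
$$T\,|e_0|^2(1+v)^{-2}\sqrt{-1}\,dw'\wedge d\bar w'\wedge\omega_E.$$
Its Ricci form is $2\eta-\omega_E-\ddb\log T$. Taking traces and norms with respect to \eqref{basemetric}, we get
\begin{equation}\label{baseR}
R=2\,{\rm tr}\,\eta-\frac1T-\frac{\Delta H}T+\frac{|\partial H|^2}{T^2}.
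\end{equation}
By \eqref{eta} and \eqref{T}, $|{\rm tr}\,\eta|\le C$. The formula for $\partial v$ and the identity $1-y=e^{-\log(1+v)}$ give
$$|\partial y|^2=y(1-y)\Big(1+\frac{\epsilon^2b}T\Big),\qquad\Delta y=(1-y)\,{\rm tr}\,\eta-\frac{|\partial y|^2}{1-y}.$$
Hence $|\partial y|^2\le Cy$ and $|\Delta y|\le C$. Since $b$ is a fixed function on $E$ and $T\ge\epsilon^2$, we also have $|\partial(\epsilon^2b)|^2\le C\epsilon^2$ and $|\Delta(\epsilon^2b)|\le C$. It follows that $|\partial H|^2\le CT$ and $|\Delta H|\le C$. As $T\le3$, \eqref{baseR} gives the bound on $R$.
\end{proof}

The scalar curvature in Lemma \ref{base} need not be bounded below. We compensate for it with the fibers of a projective bundle. Fix an integer $\kappa\ge\max(4C_0,1)$. In Section 5, take
$$m=n-2,\qquad N=N_0^{\kappa},\qquad\omega_S=\kappa\alpha_\epsilon.$$
Then $\omega_{S,\tau}=\kappa(\alpha_\epsilon+\tau\omega_E)$. The complex manifold $M$ does not depend on $\epsilon$. Put $\ell=\epsilon^2/7$ and
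$$\Theta=\tau\gamma(\tau),\qquad\gamma=\frac18(1-\tau^8)+\frac78\cdot\frac{\ell(1-\tau)^2}{\ell+\tau}.$$
We have $\gamma(0)=1$, $\gamma'(1)=-1$ and $\frac18(1-\tau)\le\gamma\le2(1-\tau)$. So $\Theta$ is a profile with $\Theta\asymp\Theta_0$. Let $\omega^\epsilon$ be the resulting K\"ahler metric on $M$.

\begin{prop}\label{geometry}
The metrics $\omega^\epsilon$ satisfy the bounds on the scalar curvature, the diameter and the Sobolev constant in Theorem \ref{main}, ii).
\end{prop}

\begin{proof}
Here $p=\tau^{m-1}T/H$ and $\partial_\tau T=1$. So \eqref{scalar} becomes
\begin{equation}\label{totalR}
R=R(\omega_{S,\tau})+\frac{m(m-1)(1-\gamma)}\tau-\frac{2m\gamma}T-(2m\gamma'+\tau\gamma'')-\frac{2\tau\gamma'}T.
\end{equation}
By \eqref{T}, $T\ge7\ell+\tau$. From the definition of $\gamma$ we obtain
$$\frac{1-\gamma}\tau\ge\frac7{8(\ell+\tau)},\qquad\frac\gamma T\le\frac1{8T}+\frac{7\ell}{8(\ell+\tau)T}\le\frac1{4(\ell+\tau)}.$$
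Also $\gamma'\le0$. The function $\tau-\tau^9$ is concave, and $\ell\tau/(\ell+\tau)$ is concave, increasing and at most $\ell$. Hence
$$2m\gamma'+\tau\gamma''\le(\tau\gamma)''\le2\ell.$$
Lemma \ref{base} gives $|R(\omega_{S,\tau})|\le\frac1{4(\ell+\tau)}$. Since $m\ge2$ and $\ell\le\frac1{14}$, \eqref{totalR} yields
$$R\ge\frac1{\ell+\tau}\Big(-\frac14+\frac{7m}8-\frac m2\Big)-2\ell\ge\frac1{2(\ell+1)}-2\ell\ge\frac14.$$
On the other hand, $(1-\gamma)/\tau$, $|\gamma'|$ and $\tau|\gamma''|$ are all at most $C/(\ell+\tau)$. Therefore $R\le C/\tau$.

Cover $E$ by finitely many fixed discs $U$, each with a unit frame of $N_0$ whose connection form $A$ is bounded. Using $W$ and $\zeta$, we identify the part of $M$ over $U$ with $U\times F$, where $F=\PP^1\times\PP^m$. By the definition of $\lambda$,
$$\Big|\lambda-\frac{dW}{1+v}\Big|^2\le C(y+\epsilon^2)g_E.$$
Moreover $\vartheta=\vartheta_{\PP^m}+\kappa A$, and $\Theta_0A^2\le C\tau g_E$. By \eqref{basemetric}, \eqref{T}, Lemma \ref{ansatz} and \eqref{shear},
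\begin{equation}\label{warped}
g\asymp(\epsilon^2+y+\tau)g_E+g_{\PP^1}+g_{\PP^m}.
\end{equation}
Let $Z\subset F$ be the point $W=0$, $\zeta=0$. Then $y+\tau\asymp d_Z^2$, so Proposition \ref{sobolev} gives $C_S\le C$. The diameter bound is immediate from \eqref{warped}. Finally, $\tau^{-q}$ is integrable on $\PP^m$ for $q<m$. With \eqref{warped} and $R\le C/\tau$, this bounds $\|R\|_{L^q}$ for $q<n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, ii)]
Let $P$ be a unitary flat line bundle of infinite order on $E$. Omitting pull-backs, set
$$L=\OO(\kappa D)\otimes\OO(D_\infty)\otimes P.$$
By Lemma \ref{ansatz}, $\omega^\epsilon\in2\pi c_1(L)$. Let $x_0$ be any point of the torus $\Sigma=\{w=0\}\subset S\subset M$. In view of Proposition \ref{geometry}, it remains to bound $\rho_k(x_0)$.

Let $s\in H^0(M,L^k)$ have $L^2$-norm $1$. We have $\Delta|s|^2\ge-nk|s|^2$. Moser iteration with the uniform Sobolev inequality gives
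\begin{equation}\label{sup}
\sup_M|s|\le C_k.
\end{equation}
The restriction of $L$ to $S$ is $\OO(\kappa D)\otimes P$, and its metric has curvature $\kappa\alpha_\epsilon$. This determines the metric up to a constant factor. After absorbing that factor, we can write on $S\setminus D$
$$|s|^2=|f|^2(1+v)^{-\kappa k}e^{-\kappa k\epsilon^2\phi},$$
where $f$ is a holomorphic section of $P^k$. By \eqref{sup}, $|f|\le C_k$ on $\{|w|\le1/\epsilon\}$.

Expand $f=c_0+c_1w+\cdots$ along the fibers. The coefficient $c_i$ is a smooth section of $N_0^{-i}\otimes P^k$ on $E$. Cauchy's estimate gives $|c_1|\le C_k\epsilon$. By \eqref{dbarw}, the equation $\bar\partial f=0$ at $w=0$ reads
$$\bar\partial c_0=c_1\beta.$$
Since $P^k$ is a nontrivial bundle of degree zero, $H^0(E,P^k)=0$. The elliptic estimate for $\bar\partial$ on the fixed curve $E$ then gives
$$\sup_E|c_0|\le C_k\sup_E|\bar\partial c_0|\le C_k\epsilon.$$
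Thus $|s|(x_0)\le C_k\epsilon$. Taking the supremum over $s$, we get $\rho_k(x_0)\le C_k\epsilon^2$.
\end{proof}

\section{Conclusion}

Theorems \ref{main} and \ref{positive} show that, under a lower bound on scalar curvature, the size of the isoperimetric constant matters for the partial $C^0$-estimate. Under a lower bound on Ricci curvature, any bound for it is enough \cite{LS}.

Both examples display the obstruction suggested by \eqref{periods}. In Section 6, $L\cdot\Sigma_0\asymp j$ while $K_M\cdot\Sigma_0\asymp j^2$. In Section 7, $L\cdot\Sigma=0$ while $K_M\cdot\Sigma=1+m\kappa$. In the second case the torus $\Sigma$ shrinks to a point, and no fixed power of $L$ has trivial holonomy along it.

The degrees in part i) of Theorem \ref{main} are unbounded, and this cannot be avoided in an example with base points. Indeed, $R\ge-\Lambda$ gives $K_M\cdot L^{n-1}\le\frac\Lambda nL^n$. If $L^n$ is also bounded, then a uniform power of $L$ is very ample, by Koll\'ar-Matsusaka \cite{KM} and Matsusaka's theorem. Part ii) shows that the lower bound for $\rho_k$ can fail even then.

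Two cases remain open here. Our constructions need $m\ge2$, so they say nothing about surfaces. Also, the scalar curvature in part ii) has no uniform pointwise upper bound. We therefore do not decide whether the estimate holds for cscK manifolds with bounded Sobolev constant and bounded degree. By Theorem \ref{main}, a proof for $n\ge4$ would have to use both the bound on the degree and the upper bound on the scalar curvature.

\end{document}
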